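\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\db}{\bar\delta}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}

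\begin{document}

\title[Symplectic birational automorphisms and $\CH_0$]{On the action of symplectic birational automorphisms on the $\CH_0$-groups of hyper-K\"ahler varieties of the known types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every symplectic birational automorphism of finite order of a projective hyper-K\"ahler variety of $\Kn$ type or of OG10 type acts as the identity on the Chow group of 0-cycles. For all four known deformation types, we show that symplectic birational automorphisms of any order act unipotently, provided that the variety has an isotropic divisor class (and Picard number at least 6 in $\Kn$ type). The proof deforms the automorphism to a closed chain of Tate--Shafarevich twists.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the following consequence of the Bloch--Beilinson conjecture. It was stated by Fu \cite[Conjecture 0.3]{Fu} for automorphisms of finite order, and by Li, Yu and Zhang \cite{LYZ} for birational maps.

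\begin{conj}\label{conj}
Let $X$ be a projective hyper-K\"ahler variety with symplectic form $\sigma$. Let $f$ be a birational automorphism of $X$ which is symplectic, that is, $f^*\sigma=\sigma$. Then $f$ acts as the identity on $\CH_0(X)$.
\end{conj}

For K3 surfaces and $f$ of finite order, this is due to Voisin \cite{Vo12} and Huybrechts \cite{Hu12}. In dimension four, Fu obtained the following case.

\begin{thm}[Fu \cite{Fu}]\label{thm:Fu}
Conjecture \ref{conj} holds when $X$ is the Fano variety of lines of a smooth cubic fourfold and $f$ preserves the Pl\"ucker polarization.
\end{thm}

Four deformation types are known in dimension at least four: $\Kn$, generalized Kummer, and O'Grady's OG6 and OG10. Later work has dealt with K3 surfaces and with the first two types. Li, Yu and Zhang \cite[Theorems 1.5 and 1.7]{LYZ} proved the conjecture for moduli spaces of stable objects on a K3 surface when the moduli space has Picard number at least 4. In $\Kn$ type they also proved it when $f$ preserves a birational Lagrangian fibration, and when $f$ has finite order, with two exceptions: order 4, and involutions with coinvariant lattice $E_8(-2)$. Chen and Li \cite{CL} completed the case of K3 surfaces. Vial \cite[Theorem 4.10]{Vi20} showed that symplectic automorphisms of the generalized Kummer variety of an abelian surface act unipotently on $\CH_0$. Chen, Li and Zhang \cite{CLZ} treated varieties of Kummer type attached to twisted abelian surfaces.

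Our main result removes the two exceptions in $\Kn$ type and covers O'Grady's tenfolds as well.

\begin{thm}\label{thm:main}
Let $X$ be a projective hyper-K\"ahler variety of $\Kn$ type or of OG10 type. Every symplectic birational automorphism of finite order of $X$ acts as the identity on $\CH_0(X)$.
\end{thm}

This contains Theorem \ref{thm:Fu}. In OG10 type it is essential to allow birational maps: there is no non-trivial regular symplectic automorphism of finite order \cite{GGOV}, whereas birational ones abound \cite{MM}.

We deduce Theorem \ref{thm:main} from a statement about all four types and all orders. By an \emph{isotropic class} we mean a non-zero element of $\NS(X)_\Q$ of Beauville--Bogomolov square zero. By Meyer's theorem, there is one as soon as the Picard number $\rho(X)$ is at least 5.

\begin{thm}\label{thm:general}
Let $X$ be a projective hyper-K\"ahler variety satisfying one of the following conditions:
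\begin{itemize}
\item $X$ is of OG10, OG6 or generalized Kummer type and has an isotropic class;
\item $X$ is of $\Kn$ type and $\rho(X)\geq 6$.
\end{itemize}
Let $f$ be any symplectic birational automorphism of $X$. Then:
\begin{itemize}
\item[$(i)$] $(f_*-\id)^M=0$ on $\CH_0(X)$ for some integer $M$;
\item[$(ii)$] $f_*=\id$ if $f$ has finite order, or if $f$ preserves a Lagrangian fibration on a birational hyper-K\"ahler model of $X$.
\end{itemize}
\end{thm}

For example, if $X$ is of OG6 type and has an isotropic class, then the group $(\Z/2)^8$ of automorphisms acting trivially on $H^2(X)$ \cite{MW} acts trivially on $\CH_0(X)$. The main new cases are the two O'Grady types. The Kummer case overlaps with \cite{Vi20,CLZ}.

These results fall short of Conjecture \ref{conj} for the known types in two ways. When $f$ has infinite order and preserves no fibration, we obtain only unipotence. Also, apart from Theorem \ref{thm:main}, we need the above hypotheses on $\NS(X)$.

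Theorem \ref{thm:Fu} was proved by spreading cycles over the space of all cubics with a given automorphism. No such explicit parameter space is available for a general pair $(X,f)$. We show instead that the \emph{action} of $f$ on $\CH_0$ deforms in directions where $f$ itself does not. For the types $\Kn$ and OG10, the steps are as follows.
\begin{itemize}
\item[(a)] A Tate--Shafarevich twist of a Lagrangian fibration does not change $\CH_0$, and it moves the period by an Eichler transvection. Hence, in the presence of an isotropic class, $\CH_0(X)$ depends only on the deformation type and on the rational Hodge structure $H^2(X,\Q)$ with its quadratic form (Theorem \ref{thm:isogeny}).
\item[(b)] Choose a hyperbolic plane in $\NS(X)_\Q$, and factor the isometry attached to $f$ into transvections along its two isotropic lines. On every small deformation $X_t$ on which the plane stays algebraic, this gives a chain of twists starting and ending at $X_t$. The resulting automorphism $u_t$ of $\CH_0(X_t)$ fixes the symplectic form and specializes to $f_*$.
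\item[(c)] By (a), a suitable very general $X_t$ can be replaced by the Hilbert scheme of a very general K3 surface in $\P^1\times\P^2$, or by the intermediate Jacobian fibration of a very general cubic fourfold. Their 0-cycles are controlled by the K3 surface and by the cubic.
\item[(d)] On these two hypersurfaces, every homologically trivial self-correspondence is nilpotent (Proposition \ref{prop:nil}). To see this, we combine the spreading argument of \cite{Vo13,Fu} with a theorem of Bergman and Isaacs on rings with a finite group action.
\end{itemize}

In \S\ref{sect:setting} we collect the facts we need. In \S\ref{sect:reduction} we reduce unipotence to a property of primitive 0-cycles. Step (a) is carried out in \S\ref{sect:twists}, steps (c) and (d) in \S\ref{sect:models}, and step (b) in \S\ref{sect:deform}. Theorem \ref{thm:general} is proved in \S\ref{sect:proof}, and Theorem \ref{thm:main} in \S\ref{sect:finite}.

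The base field is $\C$. From now on Chow groups have rational coefficients. Nothing is lost, since the integral $\CH_0$ of a hyper-K\"ahler variety is torsion-free by Roitman's theorem.

\section{Basic settings}\label{sect:setting}

\subsection{Algebraic maps}
Let $X$ and $Y$ be smooth projective varieties. A linear map $u:\CH_0(X)\to\CH_0(Y)$ is \emph{algebraic} if it is induced by a cycle of dimension $\dim X$ on $X\times Y$. By Mumford's theorem, $u$ determines the pull-back $u^*$ of holomorphic forms. Algebraic maps can be composed and tensored, with $(u\otimes v)(z\times z')=uz\times vz'$. The points $x$ with $u[x]=0$ form a countable union of closed algebraic subsets. Thus $u=0$ as soon as $u$ kills the points of a non-empty subset which is open in the classical topology.

\subsection{Periods and isotropic classes}
Fix one of the four known deformation types, of dimension $2n\geq4$. Let $\Lambda$ be its Beauville--Bogomolov lattice and $\Omega$ its period domain. Fix a connected component $\fM$ of the moduli space of marked pairs $(X,\eta)$. We represent the period of $(X,\eta)$ by the vector $\omega=\eta(\sigma)\in\Lambda_\C$.

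\begin{thm}\label{thm:facts}
\begin{itemize}
\item[$(i)$] The period map $\fM\to\Omega$ is a surjective local isomorphism. Two pairs with the same period are bimeromorphic, and they are isomorphic as marked pairs if their Picard number is zero. A hyper-K\"ahler manifold is projective if and only if it has a divisor class of positive square.
\item[$(ii)$] Let $(X,\eta)\in\fM$ be projective and let $\eta^{-1}(\lambda)$ be an isotropic class. There is a pair $(X',\eta')\in\fM$ with the same period and a Lagrangian fibration $\pi:X'\to\P^n$ such that $\eta'(\pi^*\sO(1))\in\Q\lambda$.
\item[$(iii)$] Let $X$ be projective with an isotropic class. All products of $2n$ divisor classes are multiples of one class $o=o_X\in\CH_0(X)$ of degree one. Birational maps between such varieties preserve $o$.
\end{itemize}
\end{thm}

For $(i)$, see \cite{Hu99,Ve13,Ma11}. For $(ii)$, reflections in prime exceptional divisors are monodromy operators, and they move $\pm\lambda$ into the closure of the birational K\"ahler cone \cite{Ma11,Ri16}. There it defines a birational Lagrangian fibration, by \cite{Mat17,MR,MO}. The first assertion of $(iii)$ is Rie\ss's theorem on the weak splitting property \cite{Ri16}. The second follows from \cite{Ri14}, where a birational map $f$ is shown to give an isomorphism of graded Chow rings. That isomorphism is induced by a limit of graphs whose only dominant component is the graph of $f$, so it equals $f_*$ on 0-cycles.

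We use the coalgebra structure on $\CH_0$, following Vial \cite{Vi22}. For $X$ as in $(iii)$, let $\db:\CH_0(X)\to\CH_0(X\times X)$ be the algebraic map given by
$$\db[x]=([x]-o)\times([x]-o).$$
Let $\Prim(X)$ be the group of 0-cycles of degree zero killed by $\db$.

\begin{defi}
A \emph{coalgebra isomorphism} is a bijection $u:\CH_0(X)\to\CH_0(X')$ such that $u$ and $u^{-1}$ are algebraic, $u(o_X)=o_{X'}$, and $\db u=(u\otimes u)\db$.
\end{defi}

The last condition follows from the others if $u$ sends the class of a general point to the class of a point. In particular, birational maps induce coalgebra isomorphisms.

\subsection{Lagrangian fibrations}
Let $X$ be projective, let $\pi:X\to\P^n$ be a Lagrangian fibration, and put $\ell=\pi^*\sO(1)$. Over the open set $B^\circ$ of regular values, $X$ is a torsor under an abelian scheme $A$. Let $\theta$ be a line bundle with $(\theta,\ell)>0$. For $b\in B^\circ$, the restriction $H^2(X,\Q)\to H^2(X_b,\Q)$ has kernel $\ell^\perp$ (see \cite{Mat16}), so $\theta|_{X_b}$ is ample.

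Call $e\in X_b$ a \emph{$\theta$-origin} if $\theta|_{X_b}$ is invariant under $e+a\mapsto e-a$. The $\theta$-origins form a finite \'etale cover of $B^\circ$, and two of them in the same fiber differ by a torsion point. We use two facts on abelian varieties \cite{Be86}: torsion translations act trivially on $\CH_0$, and the top power of a symmetric ample divisor is a positive multiple of the origin. Hence $[e]$ is proportional to $\theta^n\ell^n$, that is,
\begin{equation}\label{eq:origin}
[e]=o_X\quad\text{for every $\theta$ and every $\theta$-origin $e$.}
\end{equation}
By Theorem \ref{thm:facts}, it follows that $o_X$ is always the class of a point.

\begin{lemma}\label{lem:fiberwise}
Let $(X,\pi,\theta)$ and $(X',\pi',\theta')$ be as above, with the same $B^\circ$, and let $\alpha:A\to A'$ be an isogeny over $B^\circ$. There is a coalgebra isomorphism $u$ such that
$$u[e+a]=[e'+\alpha(a)]$$
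for all $b\in B^\circ$, all $a\in A_b$ and all origins $e\in X_b$, $e'\in X'_b$.
\end{lemma}
\begin{proof}
The pairs $(e+a,e'+\alpha(a))$ form a closed algebraic subset of $X\times_{B^\circ}X'$, finite and \'etale over both factors. If two such pairs share one coordinate, their other coordinates differ by a torsion point and so have the same class. The closure of this subset and its transpose, divided by the respective degrees, give $u$ and $u^{-1}$. By \eqref{eq:origin}, $u(o_X)=o_{X'}$.
\end{proof}

Let $m$ be the coalgebra automorphism obtained for $(X',\theta')=(X,\theta)$ and $\alpha=2$.

\begin{lemma}\label{lem:Beauville}
\begin{itemize}
\item[$(i)$] We have $\CH_0(X)=\bigoplus_{k=0}^nZ_k$, where $m$ acts on $Z_k$ by $2^k$. The projectors $p_k$ are polynomials in $m$. Moreover $p_0[x]=o$, and $a\mapsto p_1[e+a]$ is additive on $A_b$.
\item[$(ii)$] $\db p_k[x]=\sum_{i=1}^{k-1}p_i[x]\times p_{k-i}[x]$. In particular $Z_1\subset\Prim(X)$.
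\item[$(iii)$] $p_k^*\sigma=0$ for $k\neq1$.
\end{itemize}
\end{lemma}
\begin{proof}
The smooth fibers generate $\CH_0(X)$, so $(i)$ follows from Beauville's decomposition \cite{Be86}. For $(ii)$, use $\db m=(m\otimes m)\db$ and take the components of $\db[x]$ with eigenvalue $2^k$. For $(iii)$, the local branches $e+a\mapsto e'+2a$ of $m$ double the translation-invariant vertical vector fields. The contraction of $\sigma$ with such a field comes from the base. Since $m^*\sigma$ is a multiple of $\sigma$, this gives $m^*\sigma=2\sigma$.
\end{proof}

\section{Reduction to primitive 0-cycles}\label{sect:reduction}

In this section $X$ is projective and has an isotropic class.

\begin{defi}\label{def:N}
We say that $X$ has \emph{property $\sN$} if there are algebraic maps $\varpi:\CH_0(X)\to\CH_0(X)$ and $r:\CH_0(X\times X)\to\CH_0(X)$ such that:
\begin{itemize}
\item[$(i)$] the image of $\varpi$ lies in $\Prim(X)$, and $[x]=o+\varpi[x]+r\db[x]$ for all $x\in X$;
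\item[$(ii)$] $\varpi\gamma\varpi$ is nilpotent for every algebraic $\gamma:\CH_0(X)\to\CH_0(X)$ with $\gamma^*\sigma=0$.
\end{itemize}
\end{defi}

By $(i)$, $\varpi$ is a projector onto $\Prim(X)$. Property $\sN$ is preserved by coalgebra isomorphisms.

\begin{prop}\label{prop:unipotent}
If $X$ has property $\sN$, every coalgebra automorphism $u$ with $u^*\sigma=\sigma$ is unipotent.
\end{prop}
\begin{proof}
By Theorem \ref{thm:facts} we may assume that $X$ has a Lagrangian fibration. Since $u$ preserves $\Prim(X)$, condition $(ii)$ gives an $M_1$ such that $(u-1)^{M_1}$ kills $\Prim(X)$, which contains $Z_1$. Suppose that $(u-1)^M$ kills $Z_1,\dots,Z_{k-1}$, and let $z\in Z_k$. The operator
$$u\otimes u-1=(u-1)\otimes u+1\otimes(u-1)$$
is a sum of two commuting terms. Lemma \ref{lem:Beauville}$(ii)$ therefore gives
$$\db(u-1)^{2M}z=(u\otimes u-1)^{2M}\db z=0.$$
So $(u-1)^{2M}z$ is primitive, and $(u-1)^{2M+M_1}z=0$. We conclude by induction on $k$, as $u(o)=o$.
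\end{proof}

We shall also need to know that certain translations act exactly as the identity. For $(X,\pi,\theta)$ as above, consider the condition
\begin{equation}\label{eq:C}
\id-p_0-p_1=r\db\quad\text{for some algebraic map }r.
\end{equation}
Its advantage over property $\sN$ is that it passes to specializations.

\begin{prop}\label{prop:translation}
\begin{itemize}
\item[$(i)$] Property $\sN$ implies \eqref{eq:C}.
\item[$(ii)$] Assume \eqref{eq:C}. If $y$ and $y'$ are points of class $o$ in a smooth fiber $X_b$, then $[y+a]=[y'+a]$ in $\CH_0(X)$ for all $a\in A_b$.
\end{itemize}
\end{prop}
\begin{proof}
$(i)$ The $p_k$ are polynomials in $m$, so they preserve $\Prim(X)$. For $k\neq1$, the restriction of $p_k$ to $\Prim(X)$ is idempotent, and it is nilpotent by Lemma \ref{lem:Beauville}$(iii)$. So it is zero, and $\Prim(X)=Z_1$. Now apply $\id-p_0-p_1$ to the identity in Definition \ref{def:N}$(i)$.

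$(ii)$ For $k\geq2$ we have
$$p_k[x]=r\db p_k[x]=r\Big(\sum_{i=1}^{k-1}p_i[x]\times p_{k-i}[x]\Big).$$
By induction, the class of a point $x$ is determined by $p_1[x]$. By additivity, $p_1[y+a]=p_1[y]+p_1[e+a]=p_1[e+a]$, and likewise for $y'$.
\end{proof}

\section{Twists and rational Hodge isometries}\label{sect:twists}

We recall the Tate--Shafarevich twists, also called degenerate twistor deformations \cite{Ma14,Ve15,AR}, in the form we need.

\begin{prop}\label{prop:twist}
Let $T$ be a ball or a point, and let $\pi:\sX\to\P^n\times T$ be a family of Lagrangian fibrations on marked pairs in $\fM$. Let $\sigma_t$ be symplectic forms depending holomorphically on $t$, with periods $\omega(t)$. Let $\lambda\in\Lambda$ be the class of $\pi^*\sO(1)$, and let $c$ be a holomorphic function on $T$.

There is another such family $\sX'\to\P^n\times T$, with forms $\sigma'_t$ of periods $\omega(t)+c(t)\lambda$, obtained by regluing $\sX$ by fiberwise translations. If $c(t)=0$, then $X'_t=X_t$. If $X_t$ and $X'_t$ are projective, they have the same abelian scheme, and Lemma \ref{lem:fiberwise} with $\alpha=\id$ gives a coalgebra isomorphism $u$ with $u^*\sigma'_t=\sigma_t$.
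\end{prop}
\begin{proof}
On the standard open cover $(B_i)$ of $\P^n$, choose smooth $(1,0)$-forms $\beta_i$ such that the $\beta_i-\beta_j$ are closed and holomorphic, and the $d\beta_i$ glue to a form representing $c_1(\sO(1))$. Let $v_i$ be the vertical $(1,0)$-vector field whose contraction with $\sigma_t$ is $\pi^*\beta_i$. The flows of these fields exist for all complex times and commute.

Glue the open sets $\pi^{-1}(B_i\times T)$ by the holomorphic symplectic maps $\exp(c(t)(v_i-v_j))$. This defines $\sX'$ and $\sigma'_t$. The maps $\exp(c(t)v_i)$ glue to a diffeomorphism $\sX\to\sX'$, which we use to transport the marking. By Cartan's formula it pulls $\sigma'_t$ back to $\sigma_t+c(t)\pi^*d\beta_i$. Thus $X'_t$ is a degenerate twistor deformation of $X_t$ with the stated period. All such deformations are K\"ahler \cite{SV}, so they lie in $\fM$.

The two fibrations have the same integral variation of Hodge structure in weight one. In the projective case they therefore have the same abelian scheme \cite[4.4.3]{De}. In the charts $\pi^{-1}(B_i)$, the local branches of $u$ are fiberwise translations. These preserve the contraction of the symplectic form with translation-invariant vertical fields. Since $u^*\sigma'_t$ is a multiple of $\sigma_t$, it equals $\sigma_t$.
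\end{proof}

In a quadratic space, the \emph{Eichler transvection} attached to an isotropic vector $\nu$ and a vector $w\in\nu^\perp$ is the isometry
$$E_{\nu,w}(x)=x+(x,\nu)w-(x,w)\nu-\tfrac12(w,w)(x,\nu)\nu.$$
The following lemma is classical.

\begin{lemma}\label{lem:Eichler}
Let $V$ be a non-degenerate quadratic space over $\Q$. Let $H\subset V$ be a hyperbolic plane, spanned by isotropic vectors $\nu$ and $\nu'$. Every isometry of $V$ can be written as
$$\psi=E_{\nu_1,w_1}\cdots E_{\nu_s,w_s}\,h,$$
where $\nu_i\in\{\nu,\nu'\}$, $w_i\in H^\perp$, and $h$ is the identity on $H^\perp$.
\end{lemma}
\begin{proof}
Let $G$ be the group generated by these transvections. It is normalized by $O(H)$. The $E_{\nu,w}$ fix $\nu$ and act transitively on the isotropic lines not orthogonal to $\nu$, and similarly for $\nu'$. An isotropic line orthogonal to $H$ ceases to be so after a suitable $E_{\nu,w}$. Hence $G$ moves any isotropic line to $\Q\nu$ or $\Q\nu'$, and then any hyperbolic plane to $H$. Every vector of non-zero square lies in a hyperbolic plane. So the group $G\cdot O(H)$ contains all reflections, and these generate $O(V)$.
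\end{proof}

Given such a factorization, put $g_i=E_{\nu_1,w_1}\cdots E_{\nu_i,w_i}$ and $\lambda_i=g_{i-1}\nu_i=g_i\nu_i$. For any complex vector $\omega$ orthogonal to $H$, we have
\begin{equation}\label{eq:chain}
(\lambda_i,g_{i-1}\omega)=0,\qquad g_i\omega=g_{i-1}\omega-(\omega,w_i)\lambda_i,\qquad g_s\omega=\psi\omega.
\end{equation}

\begin{thm}\label{thm:isogeny}
Let $X$ and $X'$ be projective hyper-K\"ahler varieties of the same known deformation type. Assume that $X$ has an isotropic class and that there is a Hodge isometry $H^2(X,\Q)\simeq H^2(X',\Q)$. Then there is a coalgebra isomorphism $\CH_0(X)\simeq\CH_0(X')$. In particular, $X$ has property $\sN$ if and only if $X'$ does.
\end{thm}
\begin{proof}
Choose markings in $\fM$. The periods are $\omega$ and $\psi\omega$ for some $\psi\in O(\Lambda_\Q)$. Factor $\psi$ with respect to a hyperbolic plane $H\subset\NS(X)_\Q$. The pairs with period $g_i\omega$ are projective, since $g_iH$ consists of divisor classes on them. By Theorem \ref{thm:facts}$(ii)$, one of the pairs with period $g_{i-1}\omega$ has a Lagrangian fibration with class in $\Q\lambda_i$. By \eqref{eq:chain} and Proposition \ref{prop:twist}, it has a twist with period $g_i\omega$. So $X$ and $X'$ are joined by a chain of birational maps and projective twists.
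\end{proof}

\section{The Chow groups of the models}\label{sect:models}

\subsection{Nilpotence on very general hypersurfaces}

We say that a smooth projective variety $Y$ of dimension $d$ \emph{satisfies nilpotence} if every homologically trivial element of $\CH^d(Y\times Y)$ is nilpotent under composition. Varieties with finite-dimensional motive satisfy nilpotence \cite{Ki}.

\begin{prop}\label{prop:nil}
Let $Y$ be a very general cubic fourfold, or a very general K3 surface of bidegree $(2,3)$ in $\P^1\times\P^2$. Then $Y$ satisfies nilpotence.
\end{prop}
\begin{proof}
Let $W$ be the ambient variety, $\sY\to B$ the universal hypersurface over the complete linear system, and $K=\C(B)$. There is an isomorphism of fields $\C\simeq\bar K$ carrying $Y$ to $\sY_{\bar K}$ \cite[Lemma 2.1]{Vi13}. Homological equivalence can be tested in \'etale cohomology, so we may work with $\sY_{\bar K}$. Let $I\subset\CH^d(\sY_{\bar K}\times\sY_{\bar K})$ be the ideal of homologically trivial cycles.

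We claim that $I$ has no non-zero Galois invariant element. This is the usual spreading argument \cite{Vo13,Fu,FLV}. An invariant cycle comes from $\sY\times_B\sY$. The linear system separates points, so the complement of the relative diagonal in $\sY\times_B\sY$ is a projective bundle over the complement of the diagonal in $W\times W$. An invariant cycle is therefore of the form $c\Delta+\zeta$, with $\zeta\in R\otimes R$, where $R$ is the image of $\CH^*(W)$ in $\CH^*(\sY_{\bar K})$. If it is homologically trivial, its action on transcendental cohomology gives $c=0$. The ring $R$ injects into cohomology: this is clear for the cubic, and follows from \cite{BV} for the K3 surface. Hence $\zeta=0$, which proves the claim.

Now let $\gamma\in I$. Its Galois conjugates generate a $\Q$-subalgebra without unit $I_\gamma\subset I$. The Galois group acts on $I_\gamma$ by ring automorphisms, through a finite quotient $G$, and $I_\gamma^G=0$. The theorem of Bergman and Isaacs \cite{BI} states that if a finite group $G$ acts on a ring without $|G|$-torsion and fixes only $0$, then the ring is nilpotent. So $\gamma$ is nilpotent.
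\end{proof}

\begin{lemma}\label{lem:criterion}
Let $X$ be projective with an isotropic class. Let $Y$ be a K3 surface, an abelian surface or a very general cubic fourfold, and assume that $Y$ satisfies nilpotence. Let $a$ be a correspondence from $X$ to $Y$ with $a(o)=0$. We assume that it maps $\CH_0(X)$ to the Albanese kernel if $Y$ is a surface, and to $\CH_1(Y)_{\hom}$ if $Y$ is a cubic. Suppose that there are finitely many correspondences $\mu_k$ from $Y^k$ to $X$ such that
\begin{equation}\label{eq:poly}
[x]=o+\sum_{k\geq1}\mu_k\big(a[x]^{\times k}\big)\quad\text{and}\quad\mu_1a[x]\in\Prim(X)\qquad\text{for all }x\in X.
\end{equation}
Then $X$ has property $\sN$.
\end{lemma}
\begin{proof}
Put $\varpi=\mu_1a$ and $r([x]\times[x'])=\sum_{k\geq2}\mu_k(a[x]\times a[x']^{\times(k-1)})$. Since $o$ is the class of a point, Definition \ref{def:N}$(i)$ holds.

Let $\pi^{\rm tr}$ be the Chow projector of $Y$ onto its transcendental middle cohomology. For surfaces see \cite{KMP}; for the cubic it is $\Delta-\frac13\sum_ih^i\times h^{4-i}$, with $h$ the hyperplane class. It is the identity on the image of $a$. Suppose that $\gamma^*\sigma=0$. Then $a\gamma\mu_1$ kills $H^{2,0}(Y)$, respectively $H^{3,1}(Y)$. It therefore kills the transcendental cohomology, which is an irreducible Hodge structure. So $\pi^{\rm tr}a\gamma\mu_1\pi^{\rm tr}$ is homologically trivial, hence nilpotent. It follows that $(\varpi\gamma\varpi)^k=\mu_1(a\gamma\mu_1)^ka$ vanishes for large $k$.
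\end{proof}

\subsection{Hilbert schemes and generalized Kummer varieties}

The formulas in the next proof are in substance those of \cite{Vi22}.

\begin{prop}\label{prop:Hilb}
Let $X$ be either $S^{[n]}$, for a projective K3 surface $S$ satisfying nilpotence, or the generalized Kummer variety $K_n(A)$ of an abelian surface. If $X$ has an isotropic class, it has property $\sN$.
\end{prop}
\begin{proof}
The Hilbert--Chow morphism induces an isomorphism on $\CH_0$, so we compute on symmetric products.

Let $X=S^{[n]}$, and let $o_S$ be a point in the Beauville--Voisin class. The top power of a divisor coming from $S$ shows that $o_X$ is the class of $\{o_S,\dots,o_S\}$. For $x=\{x_1,\dots,x_n\}$ put $z_i=[x_i]-[o_S]$ and $a[x]=\sum z_i$. Let $j_k:S^k\to S^{(n)}$ add $n-k$ copies of $o_S$. By \cite{BV}, $z_i\times z_i=0$. Expanding $\prod([o_S]+z_i)$ then gives
$$[x]=o_X+\sum_{k=1}^n\frac1{k!}\,j_{k*}\big(a[x]^{\times k}\big).$$
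Moreover $\db j_{1*}z_i=(j_1\times j_1)_*(z_i\times z_i)=0$. So Lemma \ref{lem:criterion} applies.

Let $X=K_n(A)$, and let $\bar X\subset A^{(n+1)}$ be the set of $x=\{x_0,\dots,x_n\}$ with sum zero. The top power of a divisor coming from a symmetric ample divisor of $A$ shows that $o_X$ is the class of $\{0,\dots,0\}$. Put $a[x]=\sum([x_i]-[0])$, which lies in the Albanese kernel. By Newton's identities, the class of $x$ in $\CH_0(A^{(n+1)})$ is a universal polynomial in the power sums $\sum_i[x_i]^{\times k}$. These are the images of $a[x]+(n+1)[0]$ under the diagonal embeddings.

Push this identity forward by the morphism $A^{(n+1)}\to\bar X$ given by $x_i\mapsto(n+1)x_i-\sum_jx_j$. Its restriction to $\bar X$ is multiplication by $n+1$. By \cite{Be86}, this acts on $\CH_0(\bar X)$ diagonalizably with finitely many eigenvalues, all non-zero, so its inverse is algebraic. We obtain the first formula in \eqref{eq:poly}.

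Finally, $a[2x]=4a[x]$. Applying the formula to all the points $2^jx$, we see that its $k$-th term is an eigenvector of multiplication by 2, with eigenvalue $4^k$. So the eigenvalues on the image of $\db$ are at least 16, and $\db$ kills the term with $k=1$.
\end{proof}

\subsection{Intermediate Jacobian fibrations}

Let $Y\subset\P^5$ be a very general cubic fourfold, $B$ the dual projective space, and $\sY\subset B\times Y$ the universal hyperplane section. Laza, Sacc\`a and Voisin \cite{LSV} constructed a projective variety $J$ of OG10 type with a Lagrangian fibration $\pi:J\to B$, such that $J_b$ is the intermediate Jacobian of $Y_b$ whenever $Y_b$ is smooth. For such $b$ we have $\CH_1(Y_b)_{\hom}=J_b\otimes\Q$.

Over this open set there is a codimension 2 cycle on $J\times_B\sY$, with rational coefficients, whose fiber $z_x$ over $x\in J_b$ is homologically trivial with Abel--Jacobi invariant $x$ \cite[\S1]{LSV}. Let $Z\in\CH^3(J\times Y)$ be its closure. Put
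$$a=Z_*:\CH_0(J)\to\CH_1(Y)_{\hom},\qquad L=Z^*:\CH_1(Y)\to\CH^2(J).$$

Fix a general $b\in B$. Write $V=Y_b$, and let $i:J_b\to J$ be the inclusion. For $z\in\CH_1(V)_{\hom}$ put $P(z)=Z_b^*z\in\Pic^0(J_b)_\Q$. The lines of $B$ through $b$ form a $\P^4$, which parametrizes the hyperplane sections of $V$. Let $\sS\subset\P^4\times V$ be the universal such section. It is a $\P^3$-bundle over $V$.

\begin{lemma}\label{lem:moving}
Let $z\in\CH_1(V)_{\hom}$. Given finitely many points of $\P^4$, the pull-back $z|_\sS$ is represented by a cycle supported over a divisor of $\P^4$ which avoids these points.
\end{lemma}
\begin{proof}
Let $F$ be the Fano surface of $V$. Let $\Sigma\subset F\times\P^4$ be the variety of pairs formed by a line and a hyperplane section containing it. The hyperplane sections of $V$ are normal. None of them is a cone, since the general cubic threefold $V$ has no Eckardt point. So each contains finitely many lines, and $\Sigma\to\P^4$ is finite.

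Let $\sL\to\Sigma$ be the universal line and $\kappa:\sL\to\sS$ the natural map. For $D\in\Pic^0(F)$, the class $\kappa_*(D|_\sL)\in\CH^2(\sS)$ is homologically trivial. By the projective bundle formula it equals $z_D|_\sS$ for some $z_D\in\CH_1(V)_{\hom}$. Since $D|_\Sigma$ can be moved off any finite set, the lemma holds for $z_D$.

To compute $z_D$, multiply by the cube of the hyperplane class of $\P^4$ and push forward to $V$. This cube pushes forward from $\Sigma$ to the Pl\"ucker class $g$ of $F$. Hence $z_D$ is the image of the 0-cycle $D\cdot g$ under the universal line. The map $\Pic^0(F)\to\Alb(F)$ given by $D\mapsto D\cdot g$ is an isogeny, and $\Alb(F)\simeq J_b$ \cite{CG}. So the $z_D$ span $\CH_1(V)_{\hom}$.
\end{proof}

\begin{lemma}\label{lem:powers}
For $z\in\CH_1(V)_{\hom}$ and $0\leq k\leq5$, we have $i_*\big(P(z)^k\big)=L(z)^k\,\ell^{5-k}$.
\end{lemma}
\begin{proof}
Let $\tau:J'\to J$ be the blow-up along $J_b$, with exceptional divisor $j:E=J_b\times\P^4\to J'$. Projection from $b$ gives a morphism $J'\to\P^4$. The hyperplane class pulls back to $h=\tau^*\ell-E$.

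The divisor $J\times_B\sY$ of $J\times Y$ pulls back on $J'\times V$ to the sum of $E\times V$ and $J'\times_{\P^4}\sS$. The refined pull-back of $Z$ is supported on these two divisors. Away from the second one it agrees with the pull-back of $Z_b$ to $E\times V$. It is therefore the sum of the latter class and of a cycle $Z'$ on $J'\times_{\P^4}\sS$. This gives
$$\tau^*L(z)=j_*P(z)+R(z),\qquad\text{where }R(z)=Z'^*z.$$

The support of $Z'$ maps to $V$ through the smooth variety $\sS$. So $R(z)$ can be computed by refined intersection with any representative of $z|_\sS$. By Lemma \ref{lem:moving}, $R(z)$ is represented by a cycle supported over a divisor of $\P^4$ avoiding any given finite set. The same is true of $h$. Choosing five such divisors successively, we can make their intersection empty. Hence
$$\big(\tau^*L(z)-j_*P(z)\big)^k\,(\tau^*\ell-E)^{5-k}=R(z)^kh^{5-k}=0.$$

Expand the left side and apply $\tau_*$. We have $E|_E=-h|_E$. A term in which $s\geq1$ of the five factors are supported on $E$ is thus of the form $j_*(\xi\,h^{s-1})$ with $\xi\in\CH^*(J_b)$. Its push-forward vanishes unless $s=5$. The term with $s=5$ gives $-i_*(P(z)^k)$, and the term with $s=0$ gives $L(z)^k\ell^{5-k}$.
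\end{proof}

\begin{prop}\label{prop:LSV}
For a very general cubic fourfold $Y$, the variety $J$ has property $\sN$.
\end{prop}
\begin{proof}
Let $\theta$ be the sum of an ample divisor and of its image under the birational involution $-1$. Then $0\in J_b$ is a $\theta$-origin, so $a(o)=0$. The very general $J_b$ has Picard number one, so $\theta|_{J_b}$ is numerically proportional to the principal polarization. The homomorphism $x\mapsto P(z_x)$ is induced by the intersection form on $H^3(V,\Q)$, so it is this polarization up to sign. Thus there are rational constants $c$ and $d\neq0$, independent of $b$, such that $[x]=d\,(\theta|_{J_b}+cP(z_x))^5$ in $\CH_0(J_b)$. Lemma \ref{lem:powers} gives
\begin{equation}\label{eq:LSV}
[x]=d\,\big(\theta\ell+c\,L(a[x])\big)^5\quad\text{in }\CH_0(J).
\end{equation}
This holds for general $x$, hence for all $x$. The constant term is $o$. The term of degree $k$ in $a[x]$ is homogeneous of degree $k$ in $x\in J_b$, so it equals $p_k[x]$. In particular the linear term is primitive. We conclude by Proposition \ref{prop:nil} and Lemma \ref{lem:criterion}.
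\end{proof}

Formula \eqref{eq:LSV} is a polynomial decomposition of the diagonal of the kind conjectured by Voisin in \cite{Vo22}.

\section{Deformation to the general member}\label{sect:deform}

In this section $X$ is projective, either of OG10 type with an isotropic class, or of $\Kn$ type with $\rho(X)\geq6$. We fix a marking $\eta$ with $(X,\eta)\in\fM$, of period $\omega_0$, and use it to identify $H^2(X,\Z)$ with $\Lambda$.

\subsection{The family}
An isotropic class and an ample class span a hyperbolic plane $H\subset\NS(X)_\Q$. In OG10 type put $N=H$. In $\Kn$ type, the orthogonal complement of $H$ in $\NS(X)_\Q$ is negative definite of rank at least 4. By the Hasse--Minkowski theorem it contains a vector $\varepsilon$ of square $2-2n$, and we put $N=H\oplus\Q\varepsilon$. Let $\Omega_N\subset\Omega$ be the set of periods orthogonal to $N$.

\begin{lemma}\label{lem:dense}
Every non-empty open subset of $\Omega_N$ contains a set of positive measure of periods of varieties with property $\sN$.
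\end{lemma}
\begin{proof}
In $\Kn$ type, consider the varieties $S^{[n]}$, where $S\subset\P^1\times\P^2$ is a K3 surface of bidegree $(2,3)$. They have 18 moduli. In OG10 type, consider the varieties $J$. They have 20 moduli, since their transcendental Hodge structure is that of the cubic \cite{LSV}. In both cases the number of moduli is $\dim\Omega_N$, and the very general member has $\NS_\Q$ isometric to $N$. It has property $\sN$ by Propositions \ref{prop:nil}, \ref{prop:Hilb} and \ref{prop:LSV}.

By Witt's theorem, local Torelli and Theorem \ref{thm:isogeny}, property $\sN$ thus holds almost everywhere on some non-empty open subset of $\Omega_N$. By Theorem \ref{thm:isogeny} again, the set where it holds is stable under the rational orthogonal group of $N^\perp$. This group is dense in the real orthogonal group, which is transitive on $\Omega_N$.
\end{proof}

\begin{prop}\label{prop:C}
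Every Lagrangian fibration $X\to\P^n$ satisfies \eqref{eq:C}, for $\theta$ ample.
\end{prop}
\begin{proof}
Take $H$ spanned by $\ell$ and $\theta$. As $N$ contains an ample class, the small deformations of $X$ with period in $\Omega_N$ are induced by a smooth projective family over a smooth irreducible algebraic base, on which $\ell$ and $\theta$ extend. By \cite{Mat16}, after shrinking the base, $\ell$ defines a Lagrangian fibration on every member. The correspondence $m$ is defined in the family, and so are the $p_k$.

By the usual argument with relative Chow varieties, the set of members for which some $r$ satisfies \eqref{eq:C} is a countable union of closed algebraic subsets of the base. It has positive measure, by Lemma \ref{lem:dense} and Proposition \ref{prop:translation}$(i)$. So it is the whole base.
\end{proof}

\subsection{Change of birational model}
The next lemma is a variant of the degeneration argument of \cite[Theorem 4.3]{Hu99}. It uses the fact that, in $\Kn$ type and in OG10 type, an automorphism acting trivially on $H^2$ is trivial \cite{Be83,MW}.

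\begin{lemma}\label{lem:Phi}
Let $(X_1,\eta_1)$ and $(X_2,\eta_2)$ in $\fM$ have the same period. Let $\sX_1$ and $\sX_2$ be their universal deformations over a common small ball $D\subset\Omega$, with symplectic forms normalized by $\eta_1(\sigma_1)=\eta_2(\sigma_2)$.
\begin{itemize}
\item[$(i)$] There is a unique bimeromorphic map $\Phi:\sX_1\dashrightarrow\sX_2$ over $D$ which is an isomorphism of marked pairs over a very general point.
\item[$(ii)$] If the fibers over $d\in D$ are projective, then $\Phi$ is a local isomorphism at a general point of $X_{1,d}$. It restricts to a birational map $\Phi_d:X_{1,d}\dashrightarrow X_{2,d}$ with $\Phi_d^*\sigma_2=\sigma_1$.
\item[$(iii)$] Let $f$ be a symplectic birational automorphism of $X$. There is a $\psi\in O(\Lambda)$ with $\psi\omega_0=\omega_0$ and $(X,\psi\eta)\in\fM$, such that $f$ is the map $\Phi_{\omega_0}$ for the pairs $(X,\eta)$ and $(X,\psi\eta)$.
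\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Over a very general $d$ there is an isomorphism of marked pairs, by Theorem \ref{thm:facts}$(i)$. Over any $d$ there is at most one. The relative cycle space of $\sX_1\times_D\sX_2$ has countably many irreducible components. They are proper over $D$ by Bishop's theorem, since the fibers carry K\"ahler forms depending continuously on $d$. So there is a component $\sC$, surjecting onto $D$, whose general member is the graph of an isomorphism of marked pairs. By uniqueness, $\sC\to D$ is bimeromorphic. The cycles of $\sC$ sweep out the graph $\Gamma$ of $\Phi$.

$(ii)$ A cycle of $\sC$ over $d$ is effective and has degree one over each factor. So it has exactly one component dominating $X_{1,d}$, which is the graph of a rational map $\phi$. By continuity the cycle pulls $\sigma_2$ back to $\sigma_1$, and its other components act as zero on holomorphic forms. Hence $\phi^*\sigma_2=\sigma_1$. So $\phi$ is dominant, and therefore birational.

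The projection $\Gamma\to\sX_1$ is a proper modification of a manifold, so its fibers are rationally chain connected. Its fiber over a very general $x\in X_{1,d}$ contains $\phi(x)$. This point lies on no rational curve, since $X_{2,d}$ is not uniruled. So the fiber is a single point, and $\Phi$ is holomorphic near $x$. The same argument applies to $\Phi^{-1}$.

$(iii)$ By \cite[Theorem 2.5]{Hu03}, there are two deformations of $X$ over a disk, and a bimeromorphic map between them which restricts to $f$ on the central fibers and is an isomorphism elsewhere. Transporting $\eta$ through it gives a marking $\psi\eta$ in $\fM$ with the same period point. An isomorphism of marked pairs extends to their universal deformations, so the isomorphisms over the punctured disk are restrictions of $\Phi$. In the limit, the graph of $f$ lies in $\Gamma$. Thus $f=\Phi_{\omega_0}$. Since $f^*\sigma=\sigma$, part $(ii)$ gives $\psi\omega_0=\omega_0$.
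\end{proof}

By uniqueness, the maps $\Phi$ are compatible with composition. By $(ii)$, so are the maps $\Phi_d$.

\subsection{The closed chain of twists}

\begin{thm}\label{thm:loop}
Every symplectic birational automorphism $f$ of $X$ acts unipotently on $\CH_0(X)$.
\end{thm}
\begin{proof}
Take $\psi$ as in Lemma \ref{lem:Phi}$(iii)$. It is the identity on the transcendental lattice. Factor it by Lemma \ref{lem:Eichler}, applied to $V=\NS(X)_\Q$ and the plane $H$. All the vectors $w_i$ and $\lambda_i$ lie in $\NS(X)_\Q$, so $g_i\omega_0=\omega_0$ for every $i$.

Let $T$ be a small ball in $\Omega_N$, whose center $0$ is the period of $X$. Choose period vectors $\omega(t)$ depending holomorphically on $t\in T$, with $\omega(0)=\omega_0$. Let $\sX\to T$ be the deformation of $(X,\eta)$ with periods $\omega(t)$. It is a projective family, since $N$ contains an ample class.

\emph{Step 1: construction of $u_t$.}
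For $1\leq i\leq s$, choose a pair $(X_i,\eta_i)\in\fM$ of period $\omega_0$ with a Lagrangian fibration whose class lies in $\Q\lambda_i$. Let $\sX_i\to T$ be its deformation with periods $g_{i-1}\omega(t)$. By \eqref{eq:chain}, $\lambda_i$ stays algebraic. So the fibration extends to $\sX_i\to\P^n\times T$ after shrinking $T$ \cite{Mat16}.

By \eqref{eq:chain} and Proposition \ref{prop:twist}, $\sX_i$ has a twist $\sX'_i$ with periods $g_i\omega(t)$. The twisting function is a multiple of $(\omega(t),w_i)$. It vanishes at $t=0$, so the central fiber of $\sX'_i$ is again $(X_i,\eta_i)$. The planes $g_{i-1}H$ and $g_iH$ contain $\lambda_i$. They provide line bundles $\theta_i$ on $\sX_i$ and $\theta'_i$ on $\sX'_i$ which pair positively with the class of the fibration. They also show that all the fibers over $T$ are projective. We thus obtain coalgebra isomorphisms
$$v_{i,t}:\CH_0(X_{i,t})\to\CH_0(X'_{i,t})$$
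which preserve the normalized symplectic forms.

After shrinking $T$ again, Lemma \ref{lem:Phi} gives fiberwise birational maps
$$\sX\dashrightarrow\sX_1,\qquad\sX'_i\dashrightarrow\sX_{i+1}\quad(1\leq i<s),\qquad\sX'_s\dashrightarrow\sX.$$
For the last one we give $\sX$ the marking $\psi\eta$, so that its periods are $\psi\omega(t)=g_s\omega(t)$. Composing these maps with the $v_{i,t}$, we get for every $t\in T$ a coalgebra automorphism $u_t$ of $\CH_0(X_t)$ with $u_t^*\sigma_t=\sigma_t$.

\emph{Step 2: $u_0=f_*$.}
The map $v_{i,0}$ sends $[e+a]$ to $[e'+a]$, where $e$ is a $\theta_i$-origin and $e'$ is a $\theta'_i$-origin in the same fiber of $X_i$. Both have class $o$ by \eqref{eq:origin}. Proposition \ref{prop:C}, applied to $X_i$, and Proposition \ref{prop:translation}$(ii)$ show that $v_{i,0}=\id$. So $u_0$ is induced by the composition of the maps $\Phi_{\omega_0}$ leading from $(X,\eta)$ to $(X,\psi\eta)$. This composition is $f$.

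\emph{Step 3: specialization.}
Let $T_M$ be the set of $t\in T$ with $(u_t-1)^M=0$. By Lemma \ref{lem:dense} and Proposition \ref{prop:unipotent}, there is an $M$ for which $T_M$ is not a null set. We show that $T_M=T$.

Fix $t_1\in T$. Consider any map in the chain of Step 1. Near each point of a dense open subset of the fiber over $t_1$, it sends $[x]$ to $[\phi(x)]$, for a local isomorphism $\phi$ of the total spaces over $T$. For the birational maps this is Lemma \ref{lem:Phi}$(ii)$. For $v_{i,t}$, take $\phi(e+a)=e'+a$, with $e$ and $e'$ local holomorphic sections of origins. This property is stable under composition.

Hence there are a connected neighborhood $T'$ of $t_1$, an open subset $T'\times Q$ of $\sX$ with $Q$ a ball, and holomorphic maps $\phi_0,\dots,\phi_M:T'\times Q\to\sX$ over $T$, such that $u_t^j[(t,x)]=[\phi_j(t,x)]$. For $x\in Q$, the set of $t\in T'$ with
$$\sum_{j=0}^M(-1)^j\binom Mj[\phi_j(t,x)]=0\quad\text{in }\CH_0(X_t)$$
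is a countable union of closed analytic subsets, because $\sX\to T$ is projective. It contains $T_M\cap T'$. If $T_M\cap T'$ is not null, this set is $T'$ for every $x$. Then $(u_t-1)^M$ kills the points of $\{t\}\times Q$, and so vanishes, for every $t\in T'$.

Thus $T_M$ is locally either null or everything. Since $T$ is connected, $T_M=T$. In particular $(f_*-1)^M=(u_0-1)^M=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sect:proof}

For the two remaining types, property $\sN$ holds on $X$ itself.

\begin{prop}\label{prop:KumOG6}
A projective hyper-K\"ahler variety $X$ of generalized Kummer type or of OG6 type with an isotropic class has property $\sN$.
\end{prop}
\begin{proof}
Write $U$ for the hyperbolic plane. The space $\NS(X)_\Q$ contains $U$, so it represents every rational number.

In Kummer type, $\Lambda=U^3\oplus\langle-2n-2\rangle$. Choose a vector of square $-2n-2$ in $\NS(X)_\Q$. Its orthogonal complement in $H^2(X,\Q)$ is isometric to $U^3_\Q$ and contains a positive Hodge class. By the surjectivity of the period map for complex tori of dimension two, it is Hodge isometric to $H^2(A,\Q)$ for an abelian surface $A$. So $H^2(X,\Q)$ is Hodge isometric to $H^2(K_n(A),\Q)$. We conclude by Theorem \ref{thm:isogeny} and Proposition \ref{prop:Hilb}.

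In OG6 type, $\Lambda=U^3\oplus\langle-2\rangle^2$ \cite{Ra}. Let $\widetilde K_0\to K_0$ be O'Grady's resolution. Its exceptional divisor has class $2\varepsilon$, with $\varepsilon^2=-2$. By Mongardi, Rapagnetta and Sacc\`a \cite{MRS}, $K_0$ can be chosen with a double cover which is \'etale over the smooth locus and has a symplectic resolution of $\mathrm{K3}^{[3]}$ type. The small deformations of $\widetilde K_0$ on which $\varepsilon$ stays algebraic resolve the locally trivial deformations $K$ of $K_0$ \cite{BL}. The double cover deforms locally trivially with $K$, and its resolution deforms with it, again by \cite{BL}. So each such $K$ receives a morphism $W\to K$ of degree two, with $W$ of $\mathrm{K3}^{[3]}$ type. This extension of \cite{MRS} was used by Floccari and Fu \cite{FF}.

Choose a vector of square $-2$ in $\NS(X)_\Q$, and an isometry $H^2(X,\Q)\simeq H^2(\widetilde K_0,\Q)$ taking it to $\varepsilon$. The orbits of the rational orthogonal group of $\varepsilon^\perp$ are dense in the period domain of $\varepsilon^\perp$. By Theorem \ref{thm:isogeny}, we may therefore assume that $X$ is the resolution of such a $K$.

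The Fujiki relations are $\int\alpha^6=60(\alpha,\alpha)^3$ on $X$ and $\int\alpha^6=15(\alpha,\alpha)^3$ on $W$. So pull-back from $K$ to $W$ multiplies the form by 2. The rational transcendental space $T(X)$ embeds in
$$T_6:=(U^2\oplus\langle-2\rangle^2)_\Q,$$
and $T_6(2)\simeq T_6$. Hence $W$ is projective, $T(W)$ embeds in $T_6$, and $\rho(W)\geq17$.

The covering involution of $W$ is birational and symplectic. By Theorem \ref{thm:loop} it acts unipotently, hence trivially, on $\CH_0(W)$. So the rational map $W\dashrightarrow X$ induces an isomorphism $\CH_0(W)\simeq\CH_0(K)\simeq\CH_0(X)$, whose inverse is half the pull-back. It sends $o_W$ to $o_X$, as one sees from the sixth power of an ample divisor of $K$. It is therefore a coalgebra isomorphism, and it remains to prove that $W$ has property $\sN$.

Consider the K3 surfaces obtained as double covers of $\P^2$ branched along six lines in general position. Their periods fill an open subset of the period domain of $T_6$ \cite{MSY}. The general one is dominated by a product of curves \cite{Pa}. So all of them have finite-dimensional motive, by specialization, and they satisfy nilpotence \cite{Ki}. The orbits of $O(T_6)$ being dense, one of these surfaces $S$ has $T(S)$ Hodge isometric to $T(W)$. By Witt's theorem, $H^2(S^{[3]},\Q)$ is Hodge isometric to $H^2(W,\Q)$. We conclude by Theorem \ref{thm:isogeny} and Proposition \ref{prop:Hilb}.
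\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part $(i)$ is Theorem \ref{thm:loop} for the types $\Kn$ and OG10. For the other two types it follows from Propositions \ref{prop:KumOG6} and \ref{prop:unipotent}.

A unipotent automorphism of finite order of a $\Q$-vector space is the identity. So for $(ii)$ it suffices to show that a power of $f$ acts trivially. This is clear if $f$ has finite order.

Otherwise, we may assume that $f$ preserves a Lagrangian fibration $X\to\P^n$. It fixes $\ell$, so it acts linearly on $\P^n$. By a theorem of Lo Bianco \cite{LB}, this action has finite order. Replace $f$ by a power acting trivially on $\P^n$. Being symplectic, $f$ then commutes with the vertical Hamiltonian vector fields, so it is a translation on each general fiber. It preserves $o$, so it takes a $\theta$-origin to a point of class $o$. Condition \eqref{eq:C} holds by Proposition \ref{prop:C}, or by Propositions \ref{prop:KumOG6} and \ref{prop:translation}$(i)$. Proposition \ref{prop:translation}$(ii)$ now gives $f_*=\id$.
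\end{proof}

\section{A consequence: automorphisms of finite order}\label{sect:finite}

It remains to see that a symplectic birational automorphism of finite order forces the Picard number to be large.

\begin{lemma}\label{lem:rank}
Let $g$ be a symplectic birational automorphism of prime order $p$ of a projective hyper-K\"ahler variety $X$.
\begin{itemize}
\item[$(i)$] If $X$ is of OG10 type, then $\rho(X)\geq5$.
\item[$(ii)$] If $X$ is of $\Kn$ type and $g$ acts trivially on the discriminant group of $H^2(X,\Z)$, then $\rho(X)\geq9$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C\subset\Lambda=H^2(X,\Z)$ be the orthogonal complement of the invariant lattice, and let $k$ be its rank. We have $k>0$, since the action on $H^2$ is faithful. Since $g$ is symplectic, $C\subset\NS(X)$.

The sum of the translates of an ample class is invariant and lies in the open fundamental exceptional chamber. So $C$ is negative definite, $\rho(X)\geq k+1$, and $C$ contains no stably prime exceptional class. Thus $C$ contains no vector of square $-2$ and, in OG10 type, no vector of square $-6$ and divisibility 3 \cite{Ma11,MO}. In particular the minimum of the even lattice $C(-1)$ is at least 4.

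Let $\Lambda'$ be the orthogonal projection of $\Lambda$ to $C_\Q$. Then $(1-g)\Lambda'\subset C$, and the index of $\Lambda'$ in the dual lattice of $C$ divides $|\det\Lambda|$. Hence
\begin{equation}\label{eq:det}
|\det C|\ \text{ divides }\ |\det\Lambda|\cdot p^{k/(p-1)}.
\end{equation}

$(i)$ Here $\Lambda=U^3\oplus E_8(-1)^2\oplus A_2(-1)$, so $|\det\Lambda|=3$. Suppose that $k\leq3$. If $k=1$, then \eqref{eq:det} gives $C=\langle-6\rangle$. As $g$ is the reflection in its generator, the latter has divisibility 3, which is excluded. If $k=3$, then $p=2$ and $|\det C|\leq24$, whereas Hermite's bound gives $|\det C|\geq32$.

If $k=2$, Hermite's bound gives $|\det C|\geq12$, with equality only for $A_2(-2)$. By \eqref{eq:det}, $p=2$ and $C=A_2(-2)$. Then $C\otimes\Z_3$ is an orthogonal summand of $\Lambda\otimes\Z_3$, so the two lattices have the same discriminant form at 3. But a generator of the 3-part of the discriminant group has square $-1/3$ modulo $\Z$ for $C$, and $-2/3$ for $\Lambda$. This is a contradiction. So $k\geq4$.

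$(ii)$ The isometry $g$ extends to the unimodular Mukai lattice, acting trivially on the orthogonal complement of $\Lambda$. The argument for \eqref{eq:det}, applied to the Mukai lattice, gives $|\det C|\leq p^{k/(p-1)}\leq2^k$. Hermite's constant is less than 2 in rank at most 7. So $k\geq8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\neq\id$ be a symplectic birational automorphism of finite order. In OG10 type, $X$ has an isotropic class by Lemma \ref{lem:rank}$(i)$ and Meyer's theorem. So Theorem \ref{thm:general} applies.

In $\Kn$ type, $f$ acts on the discriminant group by $\pm1$ \cite{Ma11}. So Lemma \ref{lem:rank}$(ii)$ applies to a power of $f$, and then Theorem \ref{thm:general} applies to $f$, unless $n\geq3$ and $f$ is an involution acting by $-1$. In that case, the extension of $f$ to the Mukai lattice changes the sign of the positive vector orthogonal to $\Lambda$. Its coinvariant lattice is therefore not $E_8(-2)$, and the statement is \cite[Theorem 1.7]{LYZ}.
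\end{proof}

\end{document}
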